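\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ol}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}

\title{Near-complete and confined strong external difference families in arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jedwab and Li proved that a nontrivial strong external difference family (SEDF) with $m>2$ subsets, covering all but one element of an abelian group, has parameters $(243,11,22,20)$. We remove the assumption that the group is abelian, we allow any set of uncovered elements that lies in a coset of a proper subgroup, and we determine the group. Under these weaker hypotheses the parameters must still be $(243,11,22,20)$, and the group must be $\Z_3^5$, where an example is known. This gives a characterization of near-complete SEDFs in all finite groups. We also show that no finite group contains a nontrivial SEDF with $m=3$.
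\end{abstract}

\section{Introduction}
\label{sec-intro}
Let $G$ be a finite group of order $v$ with identity $1$. We do not assume that $G$ is abelian. We identify a subset of $G$ with the sum of its elements in the group ring $\Z[G]$, and for $X=\sum_g x_g g$ we put $X^{(-1)}=\sum_g x_g g^{-1}$. Let $m\ge2$ and $\la\ge1$ be integers. A collection $\{D_1,\dots,D_m\}$ of pairwise disjoint $k$-subsets of $G$ is a $(v,m,k,\la)$-\emph{strong external difference family} (SEDF) if
\begin{equation}\label{eqn-def}
D_j\sum_{i\ne j}D_i^{(-1)}=\la(G-1)\quad\mbox{for $1\le j\le m$}.
\end{equation}
Comparing the sums of the coefficients gives
\begin{equation}\label{eqn-counting}
k^2(m-1)=\la(v-1).
\end{equation}
The SEDF is \emph{trivial} if $k=1$, and \emph{near-complete} if $v=km+1$. A $k$-subset $D$ of $G\setminus\{1\}$ is a \emph{regular $(v,k,\alpha,\beta)$ partial difference set} (PDS) if $D=D^{(-1)}$ and $D^2=(k-\beta)+\alpha D+\beta(G-D)$.

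SEDFs in abelian groups were defined by Paterson and Stinson \cite{PS} in their study of optimal algebraic manipulation detection codes. Several infinite families with $m=2$ are known. For $m>2$, the only parameters for which a nontrivial example is known are $(243,11,22,20)$; it lies in $\Z_3^5$, and was found independently in \cite{JL} and \cite{WYFF}. It has been conjectured that abelian groups contain no other (see \cite{HHume}). The starting point of this paper is the following characterization, whose case $m=2$ also appears in \cite{HP}.

\begin{proposition}[{Jedwab and Li \cite[Theorem 3.1]{JL}}]\label{prop-JL}
Let $G$ be abelian. A partition $\{D_1,\dots,D_m\}$ of $G\setminus\{1\}$ into subsets of size $k>1$ is a $(v,m,k,\la)$-SEDF exactly in the following cases:
\begin{enumerate}[(1)]
\item $(v,m,k,\la)=(v,2,\frac{v-1}{2},\frac{v-1}{4})$ and $D_1$ is a regular $(v,\frac{v-1}{2},\frac{v-5}{4},\frac{v-1}{4})$-PDS;
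\item $(v,m,k,\la)=(243,11,22,20)$ and each $D_j$ is a regular $(243,22,1,2)$-PDS.
\end{enumerate}
\end{proposition}

The next proposition collects some of the other evidence for the conjecture. Further necessary conditions are given in \cite{BJ,JL}.

\begin{proposition}\label{prop-nonexistence}
An abelian group $G$ contains no nontrivial $(v,m,k,\la)$-SEDF with $m>2$ if any of the following holds:
\begin{enumerate}[(1)]
\item $m\in\{3,4\}$ {\rm\cite{MS}};
\item $\la=1$ {\rm\cite{PS}}, or $\la$ is prime {\rm\cite{LLP}};
\item some prime divisor of $v$ does not divide $km(m-2)$ {\rm\cite{BJWZ}};
\item $G$ is cyclic of prime power order {\rm\cite{LLP}};
\item $v$ is a product of at most three primes, and $G$ is not $\Z_p^3$ with $p>3\times10^{12}$ {\rm\cite{LLP}}.
\end{enumerate}
\end{proposition}

Jedwab and Li asked whether nonabelian groups contain nontrivial SEDFs. Huczynska, Jefferson and Nep\v{s}insk\'a \cite{HJN} found examples with $m=2$ in dihedral groups. They pointed out that the known nonexistence proofs for $m>2$ depend on commutativity, so that parameters forbidden in abelian groups might occur in other groups. This applies also to Proposition~\ref{prop-JL}, which rests on the classification by Arasu, Jungnickel, Ma and Pott \cite{AJMP} of the parameters of abelian PDSs with $\alpha=\beta-1$.

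For an SEDF $\{D_1,\dots,D_m\}$ we use throughout the notation
\[
C=G\setminus(D_1\cup\dots\cup D_m),\qquad c=|C|=v-km,\qquad \mu=k-\la .
\]
The following facts are well known.

\begin{lemma}\label{lem-basic}
A nontrivial SEDF has $\mu\ge1$ and $c\ge1$.
\end{lemma}
\begin{proof}
We have $v-1\ge km-1>k(m-1)$, so $\la<k$ by \eqref{eqn-counting}. If $c=0$ then $\gcd(k,v-1)=1$, and \eqref{eqn-counting} gives $k^2\mid\la$, which is impossible.
\end{proof}

We call an SEDF \emph{confined} if $C$ is contained in a coset of a proper subgroup of $G$. A near-complete SEDF is confined, as is any SEDF whose subsets partition the complement of a subgroup; the definition allows up to half of $G$ to be uncovered. Every left coset is a right coset of a conjugate subgroup, and \eqref{eqn-def} is unchanged when all the $D_j$ are multiplied on the right by one group element. We may therefore assume that a nontrivial confined SEDF is \emph{normalized}, meaning that $1\in C$ and $\lan C\ran\ne G$.

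Our main result (Theorem~\ref{thm-main}) is that a nontrivial confined SEDF with $m>2$, in any finite group $G$, has parameters $(243,11,22,20)$ and $G\cong\Z_3^5$. In particular, Proposition~\ref{prop-JL} is true in every finite group.
In Section~\ref{sec-rep} we replace the characters of an abelian group by operators on the group algebra; this excludes $m=3$ in all groups, and gives a divisibility condition for confined SEDFs.
In Section~\ref{sec-confined} we state the main theorem and show that a nontrivial confined SEDF with $m>2$ is near-complete.
In Section~\ref{sec-near} we use projective modules and the structure of solvable linear groups to determine its parameters, and in Section~\ref{sec-243} we determine the group. We use neither the classification in \cite{AJMP} nor any computer calculation.

\section{A representation-theoretic approach}
\label{sec-rep}
Let $\{D_1,\dots,D_m\}$ be a nontrivial $(v,m,k,\la)$-SEDF in $G$. Since $\sum_{i\ne j}D_i=G-C-D_j$, condition \eqref{eqn-def} is equivalent to
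\begin{equation}\label{eqn-DC}
D_j(D_j+C)^{(-1)}=\la+\mu G\quad\mbox{for $1\le j\le m$}.
\end{equation}
Give $\C[G]$ the inner product for which the group elements are orthonormal, and let $V$ be the ideal of elements whose coefficients sum to $0$. Let $A_j$ and $B$ be the operators on $V$ given by left multiplication by $D_j$ and $C$. Their adjoints are given by left multiplication by $D_j^{(-1)}$ and $C^{(-1)}$, and all these operators commute with right multiplication by elements of $G$. The group ring element $G$ annihilates $V$, so
\begin{equation}\label{eqn-AB}
\sum_{j=1}^m A_j=-B,\qquad A_j(A_j+B)^*=\la I=(A_j+B)^*A_j .
\end{equation}
The last equality holds because $\la\ne0$ and $V$ has finite dimension. It follows that $A_jB^*$ and $B^*A_j$ are self-adjoint:
\begin{equation}\label{eqn-sym}
A_jB^*=BA_j^*,\qquad B^*A_j=A_j^*B .
\end{equation}

We first extend the case $m=3$ of Proposition~\ref{prop-nonexistence}~(1) to all groups. The last step of the proof is a known fact about three projections with scalar sum (see \cite{KRS}).

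\begin{theorem}\label{thm-m3}
No finite group contains a nontrivial $(v,3,k,\la)$-SEDF.
\end{theorem}
\begin{proof}
Suppose $m=3$. Put $T=BB^*$ and $R_j=(2A_j+B)B^*$. By \eqref{eqn-AB} and \eqref{eqn-sym}, each $R_j$ is self-adjoint, $R_1+R_2+R_3=T$, and $(2A_j+B)^*(2A_j+B)=4\la I+B^*B$. Hence
\[
R_j^2=R_j^*R_j=T^2+4\la T .
\]
As $T$ is positive semidefinite, $T$ and $T^2+4\la T$ have the same eigenspaces, and so each $R_j$ preserves them. The trace of $T$ is $cv-c^2>0$, so $T$ has an eigenvalue $\tau>0$. On the corresponding eigenspace, the operators $X_j=R_j/\sqrt{\tau^2+4\la\tau}$ satisfy
\[
X_j^2=I,\qquad X_1+X_2+X_3=\kappa I,\qquad\mbox{where } 0<\kappa=\sqrt{\tfrac{\tau}{\tau+4\la}}<1 .
\]
Now $(X_1+X_2)^2=2I+X_1X_2+X_2X_1$ commutes with $X_1$, and equals $(\kappa^2+1)I-2\kappa X_3$. So $X_3$ commutes with $X_1$, and by symmetry all the $X_j$ commute. Evaluating at a common eigenvector gives $\kappa=\pm1\pm1\pm1$, a contradiction.
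\end{proof}

Now suppose that the SEDF is confined and normalized, and let $H=\lan C\ran$. Define
\[
W=\{\xi\in V\mid h\xi=\xi\mbox{ for all }h\in H\},\qquad
\de=\sqrt{c^2+4\la},\qquad \theta=\frac{\de-c}{2}>0 .
\]
The space $W$ consists of the linear combinations of right cosets of $H$ with coefficient sum $0$. It is therefore a right $G$-module with character $\pi-1$, where $\pi(g)$ is the number of right cosets of $H$ fixed by $g$. In particular $\dim W=|G:H|-1>0$.

\begin{lemma}\label{lem-W}
Each $A_j$ preserves $W$. On $W$ we have $A_j^2+cA_j=\la I$ and $\sum_j A_j=-cI$.
\end{lemma}
\begin{proof}
Both $B$ and $B^*$ act on $W$ as $cI$. Conversely, suppose $\|B\xi\|=c\|\xi\|$. By the case of equality in the triangle inequality, the vectors $g\xi$ for $g\in C$ are all equal, and since $1\in C$ we get $\xi\in W$. The same applies to $B^*$. Thus $W$ is the $c^2$-eigenspace of both $B^*B$ and $BB^*$.

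By \eqref{eqn-sym} we have $A_j(B^*B)=(BB^*)A_j$, and so $A_j^*(BB^*)=(B^*B)A_j^*$. Hence $A_j$ and $A_j^*$ preserve $W$. For $\xi\in W$ we obtain $cA_j\xi=A_jB^*\xi=BA_j^*\xi=cA_j^*\xi$. So $A_j=A_j^*$ on $W$, and the result follows from \eqref{eqn-AB}.
\end{proof}

The roots of $X^2+cX-\la$ are $\theta$ and $-\theta-c$. Therefore the operator
\[
P_j=\frac{A_j+(\theta+c)I}{\de}
\]
on $W$ is a projection. Its image is a right $G$-module, whose character we denote by $\varphi_j$. By Lemma~\ref{lem-W} the sum of the $P_j$ is a scalar. Composing with right multiplication by $g$ and taking traces, we find
\begin{equation}\label{eqn-trace}
\sum_{j=1}^m\varphi_j(g)=\ell\,(\pi(g)-1)\quad\mbox{for all $g\in G$},\qquad\mbox{where }\ell=\frac m2+\frac{(m-2)c}{2\de}>0 .
\end{equation}

In an abelian group, a single character yields a divisibility condition on $m-2$; see \cite[Lemma 5.1]{JL} and \cite{LLP}. An irreducible representation of larger degree yields such a condition only up to a dimension factor. The next lemma shows that for a confined SEDF this factor can be removed.

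\begin{lemma}\label{lem-div}
Suppose there is a nontrivial confined $(v,m,k,\la)$-SEDF with $m>2$. Then there are positive integers $x,y,w$ with $x<y$ such that
\[
c=(y-x)w,\qquad \la=xyw^2,\qquad \theta=xw,\qquad \de=(x+y)w,\qquad (x+y)\mid(m-2).
\]
\end{lemma}
\begin{proof}
Taking $g=1$ in \eqref{eqn-trace} shows that $\ell$ is rational. The function $\pi$ has average $1$ on $G$, and $\pi(1)>1$, so $\pi(g)=0$ for some $g$. For this $g$ we see that $\ell=-\sum_j\varphi_j(g)$ is an algebraic integer. Hence $\ell\in\Z$.

Since $m>2$, it follows that $\de$ is rational. So $\theta$ is a rational root of $X^2+cX-\la$, and is an integer. Write $\theta=xw$ and $\theta+c=yw$ with $\gcd(x,y)=1$. This gives the four equations, and $\ell=1+(m-2)y/(x+y)$ gives the divisibility.
\end{proof}

\section{Confined SEDFs}
\label{sec-confined}
We can now state the main result.

\begin{theorem}\label{thm-main}
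Let $\{D_1,\dots,D_m\}$ be a nontrivial $(v,m,k,\la)$-SEDF with $m>2$ in a finite group $G$. Suppose that $G\setminus(D_1\cup\dots\cup D_m)$ is contained in a coset of a proper subgroup of $G$. Then the SEDF is near-complete, and
\[
(v,m,k,\la)=(243,11,22,20)\qquad\mbox{and}\qquad G\cong\Z_3^5 .
\]
\end{theorem}

Conversely, such an SEDF exists \cite{JL,WYFF}. Theorem~\ref{thm-main} is the combination of Theorems~\ref{thm-c1}, \ref{thm-parameters} and~\ref{thm-group} below. It has the following consequence.

\begin{corollary}\label{cor-near}
Let $G$ be any finite group of order $v$. A partition $\{D_1,\dots,D_m\}$ of $G\setminus\{1\}$ into subsets of size $k>1$ is a $(v,m,k,\la)$-SEDF if and only if either
\begin{enumerate}[(1)]
\item $(v,m,k,\la)=(v,2,\frac{v-1}{2},\frac{v-1}{4})$ and $D_1$ is a regular $(v,\frac{v-1}{2},\frac{v-5}{4},\frac{v-1}{4})$-PDS, or
\item $(v,m,k,\la)=(243,11,22,20)$, $G\cong\Z_3^5$, and each $D_j$ is a regular $(243,22,1,2)$-PDS.
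\end{enumerate}
\end{corollary}
\begin{proof}
When $C=\{1\}$, equation \eqref{eqn-DC} reads $D_jD_j^{(-1)}+D_j=\la+\mu G$. This is equivalent to
\begin{equation}\label{eqn-PDS}
D_j=D_j^{(-1)}\quad\mbox{and}\quad D_j^2+D_j=\la+\mu G,
\end{equation}
which says that $D_j$ is a regular $(v,k,\mu-1,\mu)$-PDS. For $m=2$, the parameters are determined by \eqref{eqn-counting}, and the two equations in \eqref{eqn-def} are interchanged by $X\mapsto X^{(-1)}$. For $m>2$, apply Theorem~\ref{thm-main}.
\end{proof}

In the rest of this section we prove the first assertion of Theorem~\ref{thm-main}. We need two arithmetic lemmas, the second of which is a standard descent by Vieta's formulas.

\begin{lemma}\label{lem-zr}
For a nontrivial SEDF with $c\ge2$, there are positive integers $z$ and $r$ such that
\[
z<c-1,\qquad z^2=r\la,\qquad m(c-1-z)=c-1+r .
\]
\end{lemma}
\begin{proof}
Put $b=c-1$ and $z=\mu m-k$. Substituting $v-1=km+b$ in \eqref{eqn-counting} gives $\la b=kz$. Hence $0<z<b$ and $\mu b=k(b-z)$. Put $r=m(b-z)-b$. Then $kr=m\mu b-kb=bz$, so $r>0$, and $r\la=\la bz/k=z^2$.
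\end{proof}

\begin{lemma}\label{lem-vieta}
If positive integers $r,x,y$ satisfy $(y-x-1)^2=rxy$, then $x\equiv0$ and $y\equiv1\pmod r$.
\end{lemma}
\begin{proof}
Fix $r$ and use induction on $x+y$. The equation can be written in either of the forms
\[
y^2-\big((r+2)x+2\big)y+(x+1)^2=0,\qquad x^2-\big((r+2)y-2\big)x+(y-1)^2=0,
\]
and $y\ne x+1$ because $r>0$. If $y=1$ then $x=r$. If $y>x+1$, then $y'=(r+2)x+2-y=(x+1)^2/y$ is a positive integer less than $y$, and $(x,y')$ is a solution. If $2\le y\le x$, then $x'=(r+2)y-2-x=(y-1)^2/x$ is a positive integer less than $x$, and $(x',y)$ is a solution. In both cases, the congruences for the smaller solution imply those for $(x,y)$.
\end{proof}

\begin{theorem}\label{thm-c1}
A nontrivial confined SEDF with $m>2$ is near-complete.
\end{theorem}
\begin{proof}
Suppose that $c\ge2$. Take $x,y,w$ from Lemma~\ref{lem-div} and $z,r$ from Lemma~\ref{lem-zr}, and put $d=y-x$. From $z^2=rxyw^2$ we get $w\mid z$. Since $0<z<c=dw$, we may write $z=(d-e)w$ with $1\le e<d$. Then $ew-1=c-1-z>0$, and
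\begin{equation}\label{eqn-dioph}
(d-e)^2=rxy,\qquad m(ew-1)=dw-1+r .
\end{equation}
The first equation gives $rxy<d^2<dy$, and Lemma~\ref{lem-div} gives $m-2\ge x+y$. Thus
\begin{equation}\label{eqn-ineq}
rx<d,\qquad m\ge d+2x+2 .
\end{equation}
\begin{description}
\item[Case 1: $e\ge2$.]
By \eqref{eqn-dioph} and \eqref{eqn-ineq} we have $d(ew-1)<m(ew-1)<d(w+1)$. So $(e-1)w<2$, which forces $e=2$ and $w=1$. Then $m=d-1+r$, and \eqref{eqn-ineq} gives
\[
r\ge2x+3\quad\mbox{and}\quad y=d+x>(r+1)x\ge2x^2+4x .
\]
On the other hand, $(y-x-2)^2=rxy$ shows that $y\mid(x+2)^2$. Hence $x=1$ and $y=9$. But then $r=4$, contradicting $r\ge2x+3$.

\item[Case 2: $e=1$.]
Here $w\ge2$, and \eqref{eqn-dioph} becomes
\[
(y-x-1)^2=rxy,\qquad (m-d)(w-1)=d-1+r .
\]
By Lemma~\ref{lem-vieta}, $r\le x$ and $\gcd(r,y)=1$. Therefore $m\le2d-1+x<2(x+y)$, and so $m-2=x+y$ by Lemma~\ref{lem-div}. Now $m-d=2(x+1)$ divides $d-1+r=(y+r)-(x+1)$, so $x+1$ divides $y+r$. Since $y>x$, there is a prime $p$ dividing $y$. The first equation gives $p\mid x+1$, and hence $p\mid r$. This contradicts $\gcd(r,y)=1$. \qedhere
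\end{description}
\end{proof}

\section{Near-complete SEDFs with $m>2$}
\label{sec-near}
In this section and the next, $\{D_1,\dots,D_m\}$ is a nontrivial near-complete $(v,m,k,\la)$-SEDF in $G$ with $m>2$. We normalize so that $C=\{1\}$, and then \eqref{eqn-PDS} holds. Our aim here is the following result.

\begin{theorem}\label{thm-parameters}
We have $(v,m,k,\la)=(243,11,22,20)$.
\end{theorem}

\subsection{The order of the group}
Characters of nonabelian groups have been applied to a single PDS by Nelson and Swartz \cite{NS}, building on work of Ott. In particular, they exploit primes that divide $v$ but not the difference $\de$ of the eigenvalues, and Lemma~\ref{lem-cong} below is a form of their description of the character values. We obtain contradictions by adding such information over the $m$ subsets of the partition.

\begin{lemma}\label{lem-family}
There is an integer $t\ge1$ such that $\mu=3^t-1$. Moreover,
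\[
\de=4\mu+1,\qquad m=\de+2,\qquad k=\mu m,\qquad \la=\mu(m-1),\qquad v=(\mu+1)\de^2 .
\]
\end{lemma}
\begin{proof}
Since $v-1=km$, equation \eqref{eqn-counting} gives $k=\mu m$ and $\la=\mu(m-1)$. In Lemma~\ref{lem-div} we have $w=1$, so $m=a\de+2$ for some positive integer $a$. Then
\[
\de^2-1=4\la=4\mu(a\de+1).
\]
Hence $4\mu\equiv-1\pmod\de$, so $4\mu\ge\de-1$, and the same equation forces $a=1$ and $4\mu=\de-1$. It follows that $\theta=2\mu$ and $v=\mu(4\mu+3)^2+1=(\mu+1)\de^2$.

Suppose that a prime $p$ divides $v$ but not $\de$. Let $R$ be the ring of rational numbers with denominator prime to $p$, and consider
\[
E_j=\frac{D_j+2\mu+1}{\de}-\frac{G}{\de^2}\in R[G].
\]
Here $W=V$, and left multiplication by $E_j$ acts on $V$ as $P_j$. It annihilates the group ring element $G$, because $k+2\mu+1=(\mu+1)\de$. So $E_j$ is an idempotent, and $E_jR[G]$ is a direct summand of the right module $R[G]$, with character $\varphi_j$.

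Let $g\in G$ have order $p$. Since $R[G]$ is free over $R[\lan g\ran]$, the module $E_jR[G]$ is projective over this ring. The ring is commutative and local: each maximal ideal contains $p$, and its quotient by $p$ is $\F_p[X]/(X-1)^p$. Hence $E_jR[G]$ is free over $R[\lan g\ran]$, and so $\varphi_j(g)=0$. This holds for every $j$, whereas \eqref{eqn-trace} gives $\sum_j\varphi_j(g)=-\ell\ne0$.

This contradiction shows that every prime divisor of $\mu+1$ divides $\de=4(\mu+1)-3$. Therefore $\mu+1$ is a power of $3$.
\end{proof}

The value $t=1$ gives the parameters $(243,11,22,20)$, so it remains to exclude $t\ge2$. In that case
\begin{equation}\label{eqn-u}
\de=3u,\qquad m=3u+2,\qquad v=3^{t+2}u^2,\qquad\mbox{where $u=4\cdot3^{t-1}-1$ is coprime to $6$}.
\end{equation}
The next lemma holds for all $t\ge1$.

\begin{lemma}\label{lem-cong}
For every character $\chi$ of $G$, extended linearly to $\Z[G]$, and every $j$, the number $\chi(1+2D_j)$ is an integer divisible by $\de$.
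\end{lemma}
\begin{proof}
We may assume that $\chi$ is irreducible. If it is principal, the value is $2k+1=(2\mu+1)\de$. Otherwise, a representation affording $\chi$ maps the group ring element $G$ to $0$. By \eqref{eqn-PDS} we have $(1+2D_j)^2=\de^2+4\mu G$, so every eigenvalue of $1+2D_j$ in this representation is $\pm\de$.
\end{proof}

\begin{lemma}\label{lem-reduction}
Suppose $t\ge2$. Then for some $n$ with $1\le n\le t+2$, the group $\GL(n,3)$ has a solvable subgroup whose order is coprime to $6$ and divisible by $u$.
\end{lemma}
\begin{proof}
Let $N$ be the largest normal subgroup of $G$ of order coprime to $3$. Then $|N|$ divides $u^2$. Define the odd positive integer $e$ by $\gcd(u,u^2/|N|)=u/e$, and note that $|N|\le eu$. Lemma~\ref{lem-cong}, applied to the regular character of $G/N$, shows that $u$ divides $|G:N|\,(1+2|D_j\cap N|)$. Hence $e$ divides $1+2|D_j\cap N|$ for each $j$. Adding over $j$ gives $me\le m+2(|N|-1)$, so
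\[
(3u+2)(e-1)<2eu .
\]
This is false for $e\ge3$. Thus $e=1$, and $u$ divides the order of $\ol G=G/N$.

Since $v$ is odd, $G$ is solvable by the Feit--Thompson theorem \cite{FT}. The group $\ol G$ has no nontrivial normal subgroup of order coprime to $3$. Let $Q$ be its largest normal $3$-subgroup. By a lemma of Hall and Higman \cite[Lemma 1.2.5]{HH}, the group $\ol G/Q$ acts faithfully on the Frattini quotient $Q/\Phi(Q)\cong\F_3^n$, where $1\le n\le t+2$. A Hall $3'$-subgroup of $\ol G/Q$ has the required properties.
\end{proof}

\subsection{A bound for linear groups}
We now show that the subgroup in Lemma~\ref{lem-reduction} cannot exist. We use two known results.

\begin{proposition}[{Dixon \cite{Dixon}}]\label{prop-Dixon}
A permutation group of odd order and degree $r$ has order at most $3^{(r-1)/2}$.
\end{proposition}

\begin{proposition}[{see \cite[Corollaries 1.10 and 2.6]{MW}, \cite[Theorem 2.2]{YVV}}]\label{prop-primitive}
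Let $p$ be a prime and let $L$ be a solvable, irreducible, primitive subgroup of $\GL(n,p)$. Then there are normal subgroups $U\le F\le A$ of $L$, and positive integers $d,e$ with $de\mid n$, such that:
\begin{enumerate}[(1)]
\item $|U|$ divides $p^d-1$, and $|L:A|$ divides $d$;
\item $F/U$ is abelian of order $e^2$, and each prime divisor of $e$ divides $|U|$;
\item $A/F$ acts faithfully on $F/U$.
\end{enumerate}
\end{proposition}

Fix $t\ge2$ and $u=4\cdot3^{t-1}-1$, and write $\ga(a)=\gcd(a,u)$. If $a$ divides $a_1a_2$, then $\ga(a)\le\ga(a_1)\ga(a_2)$.

\begin{lemma}\label{lem-gcd}
For every $d\ge1$ we have $\ga(d)\,\ga(3^d-1)\le(5/2)^d/\sqrt3$.
\end{lemma}
\begin{proof}
Choose $i$ with $0\le i<d$ and $i\equiv t-1\pmod d$. Then $\ga(3^d-1)$ divides $4\cdot3^i-1$, and hence also $3^{d-i}-4$. These integers are nonzero, and their absolute values are less than $4\cdot3^i$ and $3^{d-i}$ respectively. Therefore
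\begin{equation}\label{eqn-gcd}
\ga(3^d-1)<2\cdot3^{d/2}.
\end{equation}
The lemma follows whenever $(25/12)^d\ge12\,\ga(d)^2$. This holds for $d\ge10$ because $\ga(d)\le d$, and for $d\in\{4,6,8,9\}$ because $\ga(d)=1$.

For $d=1,2,3,5,7$, the prime factorizations of $3^d-1$ are $2$, $2^3$, $2\cdot13$, $2\cdot11^2$, $2\cdot1093$. Since $u$ is coprime to $6$, the bound \eqref{eqn-gcd} shows that $\ga(d)\ga(3^d-1)$ is at most $1,1,1,55,7$ respectively. These values satisfy the required inequality; in particular $(5/2)^5/\sqrt3>56$.
\end{proof}

\begin{lemma}\label{lem-linear}
Let $n\ge1$ and let $L$ be a solvable subgroup of $\GL(n,3)$ of order coprime to $6$. Then $\ga(|L|)\le(5/2)^n/\sqrt3$.
\end{lemma}
\begin{proof}
We use induction on $n$. The result is clear if $L$ is trivial, which covers $n=1$.
\begin{description}
\item[Case 1: $L$ is reducible.]
By Maschke's theorem, $\F_3^n$ is the direct sum of two nonzero invariant subspaces. The group $L$ embeds in the product of the groups induced on them, so $\ga(|L|)\le(5/2)^n/3$.

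\item[Case 2: $L$ is irreducible and imprimitive.]
Then $L$ permutes the summands of a decomposition $\F_3^n=V_1\oplus\dots\oplus V_r$ with $r\ge2$. The kernel $L_0$ of this action embeds in the product of the groups it induces on the $V_i$, so $\ga(|L_0|)\le(5/2)^n3^{-r/2}$. Proposition~\ref{prop-Dixon} gives $|L:L_0|\le3^{(r-1)/2}$, and the result follows.

\item[Case 3: $L$ is irreducible and primitive.]
In the notation of Proposition~\ref{prop-primitive}, $|L|$ divides $d(3^d-1)e^2|A/F|$. By Lemma~\ref{lem-gcd} it is enough to show that $e^2|A/F|\le(5/2)^{n-d}$. If $e=1$, then $A=F$ and this is clear. Otherwise each prime divisor of $e$ is at least $5$ and divides $3^d-1$, so $d\ge3$. Write $e=5^a$ with $a\ge1$ real. The group $F/U$ can be generated by at most $2a$ elements, so it has at most $(e^2)^{2a}$ automorphisms. Using $4a^2\le5^a-1$ for $a\ge1$, and $\sqrt5<5/2$, we obtain
\[
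e^2|A/F|\le5^{2a+4a^2}\le5^{6a^2}\le5^{3(e-1)/2}\le(5/2)^{d(e-1)}\le(5/2)^{n-d}. \qedhere
\]
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-parameters}]
By Lemma~\ref{lem-family} it suffices to exclude $t\ge2$. Let $L\le\GL(n,3)$ be the subgroup given by Lemma~\ref{lem-reduction}. Then Lemma~\ref{lem-linear} gives
\[
4\cdot3^{t-1}-1=u=\ga(|L|)\le(5/2)^{t+2}/\sqrt3 .
\]
For $t=6$ the left side is $971$ and the right side is less than $882$. The left side more than triples when $t$ increases by $1$, so the inequality fails for all $t\ge6$.

For $t=2,3,4,5$ we have $u=11,35,107,323$. These numbers are divisible by the primes $11,7,107,17$, modulo which $3$ has multiplicative order $5,6,53,16$ respectively. In each case the order exceeds $t+2$, so the prime does not divide $|\GL(n,3)|$. This contradicts $u\mid|L|$.
\end{proof}

\section{Groups of order $243$}
\label{sec-243}
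We now have $\de=9$, and $D_1,\dots,D_{11}$ partition $G\setminus\{1\}$ and satisfy
\begin{equation}\label{eqn-243}
D_j=D_j^{(-1)},\qquad D_j^2+D_j=20+2G .
\end{equation}
Thus an element $g\ne1$ is an ordered product of two elements of $D_j$ in exactly one way if $g\in D_j$, and in exactly two ways otherwise. The following result completes the proof of Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-group}
We have $G\cong\Z_3^5$.
\end{theorem}

We exclude nonabelian groups in two lemmas. As usual, $G'$ denotes the derived subgroup and $Z(G)$ the center.

\begin{lemma}\label{lem-extraspecial}
If $G$ is nonabelian, then $G'=Z(G)$ and this subgroup has order $3$.
\end{lemma}
\begin{proof}
Choose a normal subgroup $K$ of $G$ having index $3$ in $G'$, and let $Z/K$ be the center of $G/K$. Then $G'\le Z$. Let $\chi$ be a nonlinear irreducible character of $G/K$, regarded as a character of $G$. On $Z$ we have $\chi=\chi(1)\psi$, where $\psi$ is a linear character of $Z$ that is nontrivial on $G'$. If $g\notin Z$, then $g$ is conjugate to $gz$ for some $z\in G'\setminus K$, so $\chi(g)=\psi(z)\chi(g)$ and $\chi(g)=0$. Since $\chi$ has norm $1$, it follows that $\chi(1)^2=|G:Z|$. Hence $\chi(1)$ is $3$ or $9$.

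Suppose $\chi(1)=3$, so that $|Z|=27$. By Lemma~\ref{lem-cong}, $\psi\big(1+2(D_j\cap Z)\big)$ is an integer divisible by $3$. Every value of $\psi$ on $Z$ is congruent to $1$ modulo $1-\zeta$, where $\zeta$ is a primitive $27$th root of unity. Therefore $1+2|D_j\cap Z|\equiv0\pmod3$. Also $|D_j\cap Z|$ is even, because $D_j=D_j^{(-1)}$ and $v$ is odd. So $|D_j\cap Z|\ge4$ for each of the $11$ values of $j$, which is impossible.

Thus $\chi(1)=9$ and $|Z|=3$. It follows that $G'=Z$ and $K=1$, and so $Z=Z(G)$.
\end{proof}

\begin{lemma}\label{lem-abelian}
The group $G$ is abelian.
\end{lemma}
\begin{proof}
Suppose not, and let $Z=\lan z\ran=G'=Z(G)$ as in Lemma~\ref{lem-extraspecial}. Since $[g^3,h]=[g,h]^3=1$ for all $g,h\in G$, we may identify $\ol G=G/Z$ with $\F_3^4$. Commutators induce a nondegenerate alternating form on this space. For a point $X$ of the projective space $\PG(3,3)$, let $X^\perp$ be the plane orthogonal to $X$. Then $X\in X^\perp$, and $X\mapsto X^\perp$ is a bijection from the $40$ points to the $40$ planes.

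Let $D$ be the subset $D_j$ containing $z$, and write $D=z+z^{-1}+S$ with $|S|=20$. By \eqref{eqn-243}, the image $\ol S$ of $S$ in $\Z[\ol G]$ satisfies
\begin{equation}\label{eqn-S}
\ol S^{\,2}=14-5\ol S+6\ol G .
\end{equation}
The coefficient of the identity shows that the squares of the coefficients of $\ol S$ sum to $20$. So $\ol S$ is a set of $20$ nonzero vectors, closed under negation, and it corresponds to a set $O$ of $10$ points. Call a line containing two points of $O$ a \emph{secant}. Equation \eqref{eqn-S} has the following consequences.
\begin{enumerate}[(a)]
\item A vector $s\in\ol S$ is a sum of two vectors of $\ol S$ in only one way, namely $(-s)+(-s)$. So no three points of $O$ are collinear.
\item A nonzero vector $x\notin\ol S$ is an ordered sum of two vectors of $\ol S$ in six ways, and the two summands are independent. So $\lan x\ran$ lies on three secants, one for each unordered pair of summands.
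\item A nonprincipal character of $\ol G$ takes the value $2$ or $-7$ on $\ol S$. This value is $3i-10$ if its kernel contains $i$ points of $O$, so each plane contains $4$ points or $1$ point of $O$. As each point lies on $13$ planes, exactly $30$ planes contain $4$ points of $O$.
\end{enumerate}

Call a secant \emph{isotropic} if the form vanishes on it, and for a point $X\notin O$ let $n(X)$ be the number of isotropic secants through $X$. These are the secants through $X$ that lie in $X^\perp$. If $|X^\perp\cap O|=1$, then $n(X)=0$. If $|X^\perp\cap O|=4$, then by (a) these four points form a quadrangle in a plane of order $3$. Each of its six sides has two further points, and only the three diagonal points are counted twice. The sides therefore cover all nine remaining points of the plane, and $n(X)\in\{1,2\}$.

We claim that $n(X)\ne2$. Let $X=\lan x\ran$. Each of the three elements of $G$ above $x$ lies outside $D$, and so is a product of two elements of $D$ in exactly two ways. Neither factor can be $z^{\pm1}$. By (b) these six products are $a_ib_i$ and $b_ia_i$ for $i=1,2,3$, where the pairs $\{a_i,b_i\}\subset S$ correspond to the three secants through $X$. The $i$th secant is isotropic exactly when $a_ib_i=b_ia_i$. If two of the pairs commute, then they account for all the representations of two of the three elements. Both products of the third pair must then equal the third element, so that pair also commutes. This proves the claim.

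Let $f$ be the number of points $P\in O$ with $|P^\perp\cap O|=4$. By (c) and the claim,
\[
\sum_{X\notin O}n(X)=30-f .
\]
On the other hand, each of these $f$ points lies on three isotropic secants, and the other points of $O$ lie on none. So there are $3f/2$ isotropic secants, each containing two points outside $O$, and the same sum equals $3f$. This gives $4f=30$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-group}]
By Lemma~\ref{lem-abelian}, $G$ is abelian. By Lemma~\ref{lem-cong}, each character value $\chi(D_j)$ is rational, and so is fixed by the Galois automorphism that squares the $243$rd roots of unity. By Fourier inversion, $D_j$ is closed under $g\mapsto g^2$. Now let $g\ne1$, and choose $j$ with $g\in D_j$. Then $g^2$ and $g^{-1}$ lie in $D_j$, and $g=g^2\cdot g^{-1}=g^{-1}\cdot g^2$. Since $g$ has only one representation of this kind, $g^2=g^{-1}$. Hence $G$ has exponent $3$.
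\end{proof}

\section{Concluding remarks}
\label{sec-conc}
We have shown that $\Z_3^5$ is the only finite group containing a nontrivial confined SEDF with $m>2$, and that the parameters of such an SEDF are $(243,11,22,20)$. For a nontrivial SEDF with $m>2$ in any other group, or with any other parameters, every translate of the set of uncovered elements must generate the group.

We have not proved the conjecture mentioned in Section~\ref{sec-intro}, since SEDFs that are not confined remain to be classified. For these there is no nonzero vector of $V$ on which $B^*B$ acts as $c^2$, and so the equation $c=(y-x)w$ used in Theorem~\ref{thm-c1} is not available. Nor have we classified the $(243,11,22,20)$-SEDFs in $\Z_3^5$ up to equivalence. Finally, Theorem~\ref{thm-m3} extends only one of the two cases of Proposition~\ref{prop-nonexistence}~(1). Can a nonabelian group contain a nontrivial SEDF with $m=4$?

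\end{document}
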